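\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{Demazure modules and bi--graded fusion products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Kus and Littelmann's paper \emph{Fusion products and
toroidal algebras} identifies the graded module of the $t^N$--filtration on
$D(\ell,N\ell\lambda+\lambda^0)$ with a bi--graded fusion product. We show that
it is false as stated: there are counterexamples in every type and for every
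$N\ge2$. We give a short proof of a corrected statement, in which the
isomorphism is equivalent to a condition on dimensions. At level one, for
multiples of the first fundamental weight of $\mathfrak{sl}_r$, the condition
holds and is equivalent to a case of Haiman's $n!$ theorem. The case
$\lambda^0=0$ is not settled in general.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\g$ is a simple Lie algebra of finite dimension over $\C$, with
current algebra $\g[t]=\g\otimes\C[t]$ and toroidal current algebra
$\g[t,u]=\g\otimes\C[t,u]$. B.~Feigin and Loktev \cite{FL99} attached to cyclic
$\g[t]$--modules $M_1,\dots,M_N$ and distinct complex parameters a graded version
$M_1*\cdots*M_N$ of the tensor product, the fusion product. They conjectured that
the parameters play no role. This is known for many fusion products of
$\g$--stable Demazure modules $D(\ell,\mu)$, because these products are again
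Demazure modules (see \cite{CSVW,FoL,VV}).

The same data give rise to two $\g[t,u]$--modules. One may filter the fusion
product by the powers of $\g\otimes t^N\C[t]$ and pass to the graded module
$\gr_{t^N}$, on which $u$ takes the place of $t^N$. One may also rename the
variable of each $M_i$ to $u$ and fuse the resulting modules $\overline{M_i}$
with respect to a new variable $t$. These constructions were first compared by
E.~Feigin \cite[Section 3]{F}. Kus and Littelmann reported a gap in his argument,
and their main theorem \cite[Section 3.4]{KL} asserts that
\begin{equation}\label{claim}
\gr_{t^N}D(\ell,N\ell\lambda+\lambda^0)\ \cong\
\overline{D(\ell,\ell\lambda)}^{\,*(N-1)}*\overline{D(\ell,\ell\lambda+\lambda^0)}.
\end{equation}
Here $\lambda\in L^+$ is a dominant coweight, $\lambda^0$ is a dominant weight
with $\lambda^0(\theta^\vee)\le\ell$, and $\g$ is classical or of type $G_2$ if
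$\lambda^0\neq0$.

Our aim was a simpler proof of \eqref{claim}. \emph{No proof at full strength
exists, because the statement is false.} Take
$$\g=\mathfrak{sl}_2,\qquad \ell=N=2,\qquad \lambda=\omega,\qquad\lambda^0=2\omega.$$
The module $D(2,6\omega)$ is the local Weyl module $W_{\loc}(6\omega)$ with the one
further relation $(x_{-\alpha}\otimes t^3)w=0$. It therefore maps onto
$V(3\omega)*V(3\omega)$, which is killed by $\g\otimes t^2\C[t]$. So in
$u$--degree zero the left side of \eqref{claim} has dimension at least $16$,
while the right side has dimension $\dim V(2\omega)\otimes V(4\omega)=15$.
This is an instance of our first result.

\begin{thm}
Let $N\ge2$. Suppose that $\lambda(\alpha_i^\vee)>0$, $\lambda^0(\alpha_i^\vee)>0$
and $\lambda^0\neq\omega_i$ for some $i$. Then the two sides of \eqref{claim} are
not isomorphic, for any choice of parameters.
\end{thm}

The second result is a corrected statement, valid for all the data allowed in
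\eqref{claim}. Put $D=D(\ell,N\ell\lambda+\lambda^0)$, and let $c_j$ be the
dimension of the degree $j$ part of
$D(\ell,\ell\lambda)^{\otimes(N-1)}\otimes D(\ell,\ell\lambda+\lambda^0)$.

\begin{thm}
For all $j\ge0$ we have
$$\dim\big(\g\otimes t^N\C[t]\big)^jD\ \le\ c_j+c_{j+1}+\cdots,$$
and \eqref{claim} holds if and only if all these inequalities are equalities.
\end{thm}

We prove this for arbitrary fusion products, without generators and relations.
The idea of replacing $t^N$ by the polynomial whose roots are the parameters is
due to E.~Feigin \cite{F}. What we add is the exact condition under which the two
filtrations in his argument can be interchanged.

The third result shows that this condition is substantial even when $\lambda^0=0$.

\begin{thm}
Let $\ell=1$, $N\ge2$, $\lambda=k\omega_1$ and $\lambda^0=\varepsilon\omega_1$, with
$k\ge1$ and $\varepsilon\in\{0,1\}$. The validity of \eqref{claim} for all
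$\g=\mathfrak{sl}_r$ is equivalent to the $n!$ theorem for the partition
$(N^k,\varepsilon)$. In particular, \eqref{claim} is true for these data.
\end{thm}

We do not reprove the $n!$ theorem, which carries the difficulty of this case. It
is due to Haiman \cite{H}, and Griffeth \cite{G} has recently given another proof.
The closest earlier work is that of Khoroshkin and Makedonskyi \cite{KM}. They show
that the $n!$ theorem amounts to identifying bi--graded fusion products of local
Weyl modules with Garsia--Haiman modules. Our argument concerns the other side of
\eqref{claim}.

We neither prove nor disprove \eqref{claim} for general $\lambda$ when
$\lambda^0(\theta^\vee)\le1$. The argument of \cite{KL} does not settle this range,
even for $\lambda^0=0$ (see Remark~\ref{s44}). The results of \cite{KL} on
independence of parameters and on truncated Weyl modules for general $\g$ are not
contradicted here, but their proofs rely on \eqref{claim}. The results on
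$\mathfrak{sl}_2$ in \cite[Sections 4.2--4.4]{KL} do not.

Section~\ref{s2} fixes notation and recalls two facts on Demazure modules.
Section~\ref{s3} contains the counterexamples and the corrected statement, and
Section~\ref{s4} treats level one.

\section{Preliminaries}\label{s2}

\subsection{}\label{s21}
Fix $\g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$, with positive roots
$R^+$, simple roots $\alpha_i$, highest root $\theta$, root vectors $x_{\pm\beta}$,
fundamental weights $\omega_i$ and dominant integral weights $P^+$. Normalize the
invariant form by $(\theta,\theta)=2$ and put $d_\beta=2/(\beta,\beta)$, so that
$\mu(\beta^\vee)=d_\beta(\mu,\beta)$. Let $L^+$ be the $\Z_+$--span of the weights
$d_{\alpha_i}\omega_i$.

We always take $\ell,N\ge1$, $\lambda\in L^+$ and $\lambda^0\in P^+$ with
$\lambda^0(\theta^\vee)\le\ell$. Since $(\lambda,\beta)\in\Z_+$ and
$(\lambda^0,\beta)\le(\lambda^0,\theta)$, we have
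\begin{equation}\label{weights}
\lambda(\beta^\vee)\in d_\beta\Z_+,\qquad
\lambda^0(\beta^\vee)\le d_\beta\ell\qquad(\beta\in R^+).
\end{equation}
The simple $\g$--module $V(\mu)$ is regarded as a graded $\g[t]$--module
concentrated in degree zero.

\subsection{}\label{s22}
Let $M_1,\dots,M_N$ be finite--dimensional graded $\g[t]$--modules, generated by
vectors $v_1,\dots,v_N$ of degree zero. The Lie algebra $\g\otimes t\C[t]$ is
generated by $\g\otimes t$, so
\begin{equation}\label{step}
M_i[j+1]=(\g\otimes t)M_i[j]\qquad(j\ge0).
\end{equation}
Choose distinct $z_1,\dots,z_N\in\C$, and let $M_i^{z_i}$ be the pull--back of $M_i$
along $t\mapsto t+z_i$. By \cite{FL99}, the module
$$M=M_1^{z_1}\otimes\cdots\otimes M_N^{z_N}$$
is generated by $v=v_1\otimes\cdots\otimes v_N$. Let $F_d$ be the span of the vectors
$av$ with $a\in\mathbf U(\g[t])$ of degree at most $d$. The fusion product is
$M_1*\cdots*M_N=\bigoplus_dF_d/F_{d-1}$. We shall repeatedly use that
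\emph{the action of $x\otimes t^s$ on it is induced by $x\otimes f$, for any monic
polynomial $f$ of degree $s$.}

The gradings of the factors give a decomposition $M=\bigoplus_jM[j]$ of
$\g$--modules. We write $M[\ge j]=\bigoplus_{i\ge j}M[i]$.

Let $\overline{M_i}$ be the space $M_i$ with $x\otimes f(t)u^j$ acting as
$f(0)\,x\otimes t^j$. The same construction, with $\g[u]$ in place of $\g$, yields
$$\overline M=\overline{M_1}^{\,z_1}\otimes\cdots\otimes\overline{M_N}^{\,z_N}
\qquad\text{and}\qquad\overline{M_1}*\cdots*\overline{M_N}.$$
The latter is a cyclic bi--graded $\g[t,u]$--module. Its part of $u$--degree $j$ has
dimension $\dim M[j]$.

\subsection{}\label{s23}
For $\mu\in P^+$, the local Weyl module $W_{\loc}(\mu)$ has a generator $w$ and the
relations
$$\mathfrak n^+[t]w=0,\qquad(h\otimes t^s)w=\delta_{s,0}\,\mu(h)w,\qquad
x_{-\beta}^{\,\mu(\beta^\vee)+1}w=0,$$
for $h\in\mathfrak h$, $s\ge0$ and $\beta\in R^+$. Define integers $s_\beta,m_\beta$ by
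$$\mu(\beta^\vee)=(s_\beta-1)d_\beta\ell+m_\beta,\qquad 0<m_\beta\le d_\beta\ell.$$
The following presentation is due to Chari and Venkatesh \cite{CV}.

\begin{prop}
The module $D(\ell,\mu)$ is the quotient of $W_{\loc}(\mu)$ by the following
relations, for $\beta\in R^+$:
\begin{equation}\label{rel}
(x_{-\beta}\otimes t^{s_\beta})w=0,\qquad
(x_{-\beta}\otimes t^{s_\beta-1})^{m_\beta+1}w=0\ \text{ if }m_\beta<d_\beta\ell.
\end{equation}
\end{prop}

In particular $D(\ell,\mu)[0]=V(\mu)$, and $D(\ell,\mu)=V(\mu)$ if
$\mu(\theta^\vee)\le\ell$.

For $\mu_1,\dots,\mu_N\in L^+$ and any distinct parameters, one has
\begin{equation}\label{fus}
D\big(\ell,\ell(\mu_1+\dots+\mu_N)+\lambda^0\big)\cong
D(\ell,\ell\mu_1)*\cdots*D(\ell,\ell\mu_{N-1})*D(\ell,\ell\mu_N+\lambda^0).
\end{equation}
See \cite{FoL} for $\lambda^0=0$, \cite{CSVW} for the classical types and $G_2$, and
\cite{VV} for the remaining types. The counterexamples do not use \eqref{fus}.

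\section{The $t^N$--filtration and fusion products}\label{s3}

We first define the filtration for an arbitrary polynomial. We then disprove
\eqref{claim} and prove the corrected statement.

\subsection{}\label{s31}
For $p\in\C[t]$ and a $\g[t]$--module $X$, put
$$T_p^jX=\big(\g\otimes p\,\C[t]\big)^jX,\qquad
\gr_pX=\bigoplus_{j\ge0}T^j_pX/T^{j+1}_pX.$$
Each $T_p^jX$ is a submodule. Since $\g=[\g,\g]$, the element $x\otimes fp^i$ maps
$T_p^jX$ into $T_p^{j+i}X$. Letting $x\otimes f(t)u^i$ act by the induced operator
makes $\gr_pX$ a $u$--graded $\g[t,u]$--module. If a vector generates $X$, then its
class generates $\gr_pX$. For $p=t^N$ we write $T^jX$. This is the filtration, with
the module structure, used in \cite{F,KL}.

Let $Y=\bigoplus_jY_j$ be any $u$--graded $\g[t,u]$--module generated by $Y_0$. As in
\eqref{step}, we have $Y_{j+1}=(\g\otimes u\C[t])Y_j$, and hence
\begin{equation}\label{intrinsic}
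\big(\g\otimes u\,\C[t,u]\big)^jY=\bigoplus_{i\ge j}Y_i .
\end{equation}
So the numbers $\dim Y_j$ depend only on the ungraded module $Y$. This applies to
both sides of \eqref{claim}.

\subsection{}\label{s32}
The counterexamples come from distributing $\lambda^0$ over two factors. That this
increases the dimension is a special case of an observation of Chari, Fourier and
Sagaki \cite{CFS}.

\begin{thm}
Let $N\ge2$ and $D=D(\ell,N\ell\lambda+\lambda^0)$. Suppose that
$\lambda(\alpha_i^\vee)>0$ and $\lambda^0=\omega_i+\nu$ with $0\ne\nu\in P^+$. Then
\begin{equation}\label{strict}
\dim D/T^1D\ >\ \big(\dim V(\ell\lambda)\big)^{N-1}\dim V(\ell\lambda+\lambda^0).
\end{equation}
Consequently the two sides of \eqref{claim} are not isomorphic, even as ungraded
modules.
\end{thm}

\begin{proof}
Put $\mu=N\ell\lambda+\lambda^0$ and
$$E=V(\ell\lambda)^{*(N-2)}*V(\ell\lambda+\omega_i)*V(\ell\lambda+\nu).$$
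The generator $v$ of $E$ satisfies the relations of $W_{\loc}(\mu)$. The ideal
$\g\otimes\prod_j(t-z_j)\C[t]$ kills the underlying tensor product, so
$\g\otimes t^N\C[t]$ kills $E$. We check that $v$ satisfies \eqref{rel}.

Suppose that $\lambda(\beta^\vee)>0$. By \eqref{weights},
$$s_\beta d_\beta\ell\ \ge\ \mu(\beta^\vee)\ \ge\ Nd_\beta\ell,$$
and the first inequality is strict if $m_\beta<d_\beta\ell$. So every power of $t$ in
\eqref{rel} has exponent at least $N$, and the relations hold.

Suppose that $\lambda(\beta^\vee)=0$. Then $\mu(\beta^\vee)\le d_\beta\ell$ by
\eqref{weights}, so $s_\beta\le1$. Each relation in \eqref{rel} is then either a
relation of $W_{\loc}(\mu)$ or the relation $(x_{-\beta}\otimes t)v=0$. Since
$\lambda-\omega_i$ is dominant, $\omega_i(\beta^\vee)=0$. Thus $x_{-\beta}$ kills
$v_1,\dots,v_{N-1}$, and $x_{-\beta}\otimes(t-z_N)$ kills
$v_1\otimes\cdots\otimes v_N$. This gives $(x_{-\beta}\otimes t)v=0$ in $E$.

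Hence $D/T^1D$ maps onto $E$. Let $\rho$ be the sum of the fundamental weights. For
$\beta\in R^+$ put $c=(\ell\lambda+\rho)(\beta^\vee)$, $a=\omega_i(\beta^\vee)$ and
$b=\nu(\beta^\vee)$. Then
$$(c+a)(c+b)-c(c+a+b)=ab\ge0,$$
with strict inequality for $\beta=\theta$. By Weyl's dimension formula,
$$\dim V(\ell\lambda+\omega_i)\,\dim V(\ell\lambda+\nu)>
\dim V(\ell\lambda)\,\dim V(\ell\lambda+\lambda^0),$$
which proves \eqref{strict}. The two sides of \eqref{strict} are the dimensions of
the two sides of \eqref{claim} in $u$--degree zero. The last assertion therefore
follows from \eqref{intrinsic}.
\end{proof}

In every type one may take $\lambda=d_{\alpha_i}\omega_i$, $\lambda^0=2\omega_i$ and
any $\ell\ge\lambda^0(\theta^\vee)$. In particular, requiring
$\lambda^0(\theta^\vee)<\ell$ does not repair \eqref{claim}.

\begin{rem}
The proof in \cite{KL} checks that the generator of the right side of \eqref{claim}
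is killed by the lowest terms, for the $t^N$--filtration, of the defining relations
of $D$. It infers the same for every element of the left ideal which these relations
generate. This step is invalid, because lowest terms can cancel in a combination of
relations. Inequality \eqref{strict} also disproves part (2) of the corollary in
\cite[Section 3.4]{KL}.
\end{rem}

\subsection{}\label{s33}
We return to arbitrary modules $M_1,\dots,M_N$ as in Section~\ref{s22}, and put
$p=\prod_i(t-z_i)$. The next lemma goes back to the computation in
\cite[Section 3]{F}.

\begin{lem}
We have $T_p^jM=M[\ge j]$ for all $j$. Moreover, there is an isomorphism
$\gr_pM\cong\overline M$ of $u$--graded $\g[t,u]$--modules which fixes $v$.
\end{lem}

\begin{proof}
Write $a^{(i)}$ for $a$ acting on the $i$--th factor. Then $x\otimes f$ acts on $M$ by
$\sum_i(x\otimes f(t+z_i))^{(i)}$. By the Chinese remainder theorem, the image of
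$\g\otimes p\,\C[t]$ in $\operatorname{End}M$ is $\sum_i(\g\otimes t\C[t])^{(i)}$.
The first assertion now follows from \eqref{step}.

Taking lowest terms in $t$, we see that $x\otimes f(t)u^j$ acts on
$\gr_pM=\bigoplus_jM[j]$ by
$$\sum_if(z_i)\,p'(z_i)^j\,(x\otimes t^j)^{(i)}.$$
Its action on $\overline M$ is given by the same formula without the factors
$p'(z_i)^j$. These factors are non--zero. So multiplication by
$\prod_ip'(z_i)^{j_i}$ on $M_1[j_1]\otimes\cdots\otimes M_N[j_N]$ is an isomorphism
$\overline M\to\gr_pM$.
\end{proof}

\subsection{}\label{s34}
We can now prove the corrected statement.

\begin{thm}
Let $D=M_1*\cdots*M_N$. For every $j$, the $\g$--module $T^jD$ embeds in $M[\ge j]$.
The following are equivalent:
\begin{enumerate}
\item $\dim T^jD=\dim M[\ge j]$ for all $j$;
\item $\gr_{t^N}D\cong\overline{M_1}*\cdots*\overline{M_N}$ as bi--graded
$\g[t,u]$--modules;
\item $\gr_{t^N}D\cong\overline{M_1}*\cdots*\overline{M_N}$ as $\g[t,u]$--modules.
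\end{enumerate}
In (2), the part of $T^jD/T^{j+1}D$ coming from $D[d]$ has bi--degree $(d-Nj,j)$.
\end{thm}

\begin{proof}
Put $P^j=T^j_pM=M[\ge j]$ and
$$K^j=\bigoplus_d\big(F_d\cap P^j+F_{d-1}\big)/F_{d-1}\ \subset\ D.$$
By complete reducibility, $K^j\cong P^j$ as $\g$--modules. The action of
$x\otimes t^{s+Ni}$ on $D$ is induced by $x\otimes t^sp^i$, and
$$(x\otimes t^sp^i)(F_d\cap P^j)\subset F_{d+s+Ni}\cap P^{j+i}.$$
Thus $(\g\otimes t^N\C[t])K^j\subset K^{j+1}$. Since $K^0=D$, we obtain
$T^jD\subset K^j$, which is the first assertion.

Clearly (2) implies (3), and (3) implies (1) by \eqref{intrinsic}. Assume (1), so that
$T^jD=K^j$ for all $j$. Let $E_{d,j}$ be the image of $F_d\cap P^j$ in
$P^j/P^{j+1}\subset\gr_pM$. Then
\begin{equation}\label{zass}
\gr_{t^N}D=\bigoplus_{d,j}\frac{F_d\cap P^j}{F_{d-1}\cap P^j+F_d\cap P^{j+1}}
=\bigoplus_{d,j}E_{d,j}/E_{d-1,j},
\end{equation}
and on each of these spaces the action of $x\otimes t^su^i$ is induced by
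$x\otimes t^sp^i$.

Let $E'_{d,j}\subset E_{d,j}$ be the span of the vectors $av\in\gr_pM$, where
$a\in\mathbf U(\g[t,u])$ is a monomial of $u$--degree $j$ and of $t$--degree at most
$d-Nj$. The module \eqref{zass} is generated by $v$, so
$$E_{d,j}=E'_{d,j}+E_{d-1,j}.$$
As $E_{-1,j}=0$, induction on $d$ gives $E_{d,j}=E'_{d,j}$. By Lemma~\ref{s33},
$E'_{d,j}$ is the part of $u$--degree $j$ in step $d-Nj$ of the fusion filtration of
$\overline M$. Therefore the last module in \eqref{zass} is
$\overline{M_1}*\cdots*\overline{M_N}$, which proves (2).
\end{proof}

Together with \eqref{fus}, this proves the second theorem of the introduction. For
Demazure modules, condition (1) does not involve the parameters. So whenever
\eqref{claim} holds for one choice of parameters, it holds for all. In that case
$V(\ell\lambda)^{*(N-1)}*V(\ell\lambda+\lambda^0)\cong D/T^1D$ is independent of them.

\section{Level one modules and the $n!$ theorem}\label{s4}

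In this section $\g=\mathfrak{sl}_r$ and $N\ge2$. We fix $k\ge1$ and
$\varepsilon\in\{0,1\}$, and put $n=Nk+\varepsilon$.

\subsection{}\label{s41}
The diagram of the partition $(N^k,\varepsilon)$ is
$$\Gamma=\{(a,b)\in\Z_+^2\mid a<N,\ a+Nb<n\}.$$
Put $m=\sum_{(a,b)\in\Gamma}b$. Let $S=\C[x_1,\dots,x_n,y_1,\dots,y_n]$, and let
$\Delta\in S$ be the determinant of the matrix $(x_i^ay_i^b)$, where $1\le i\le n$ and
$(a,b)\in\Gamma$. The Garsia--Haiman ring \cite{GH} is
$$H=S/\{f\in S\mid f(\partial)\Delta=0\}.$$
The $n!$ theorem \cite{H} for this diagram says that $\dim H=n!$.

Let $R_n$ be the quotient of $\C[x_1,\dots,x_n]$ by the symmetric polynomials without
constant term. Classically, $R_n$ affords the regular representation of
$\mathfrak S_n$ and has top degree $\binom n2$. It carries a non--degenerate form
$\tau(fg)$, where $\tau(x^e)$ is the sign of $e$ if $e$ is a permutation of
$(0,\dots,n-1)$, and $\tau(x^e)=0$ otherwise.

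Let $I=(x_1^N,\dots,x_n^N)\subset R_n$. The ideal $I^j$ is spanned by the monomials
$x^e$ with $\sum_i\lfloor e_i/N\rfloor\ge j$. Hence $\tau(I^{m+1})=0$, and
non--degeneracy gives $I^{m+1}=0$. Put
$$Q=\bigoplus_{j=0}^mQ_j,\qquad Q_j=I^j/I^{j+1}.$$
This ring is a quotient of $S$, via $x_i\mapsto x_i\in Q_0$ and
$y_i\mapsto x_i^N\in Q_1$. The following symmetry criterion is modelled on the orbit
harmonics method of Garsia and Haiman \cite{GH}.

\begin{lem}
We have $\dim H=n!$ if and only if $\dim Q_j=\dim Q_{m-j}$ for all $j$.
\end{lem}

\begin{proof}
Let $\bar\tau$ be the functional on $Q$ which equals $\tau$ on $Q_m=I^m$ and vanishes on
the other summands. Then $\bar\tau(x^ay^b)\neq0$ exactly when the pairs $(a_i,b_i)$
enumerate $\Gamma$, and its value is the sign of the enumeration. So $\bar\tau(f)$
equals $(f(\partial)\Delta)(0)$ up to a non--zero constant. It follows that $H$ is the
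quotient of $Q$ by the radical of the form $\bar\tau(fg)$. Since $\dim Q=n!$, we have
$\dim H=n!$ if and only if all the pairings $Q_j\times Q_{m-j}\to\C$ are perfect.

If they are perfect, the dimensions are symmetric. Conversely, symmetry gives
$\dim I^{j+1}+\dim I^{m-j}=n!$. These two ideals are orthogonal in $R_n$, so $I^{j+1}$ is
the full orthogonal complement of $I^{m-j}$. Hence the pairing of $Q_j$ with $Q_{m-j}$
is perfect.
\end{proof}

\subsection{}\label{s42}
We use the Schur--Weyl model of \cite{FL04}; see also \cite{KM}. For an
$\mathfrak S_n$--module $Y$, put
$$\Phi(Y)=\big((\C^r)^{\otimes n}\otimes Y\big)^{\mathfrak S_n}.$$
The functor $\Phi$ is exact. If $Y$ is a quotient of $S$ by an $\mathfrak S_n$--stable
ideal, then $X\otimes f(t,u)\in\g[t,u]$ acts on $\Phi(Y)$ by
$\sum_iX^{(i)}\otimes f(x_i,y_i)$.

If moreover $Y^{\mathfrak S_n}=\C$, then $\Phi(Y)$ is generated by
$w=e_1^{\otimes n}\otimes1$, where $e_1\in\C^r$ is a highest weight vector. To see this,
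let $A=\operatorname{End}(\C^r)\otimes\C[t,u]$. Averaging gives
$\Phi(Y)=(A^{\otimes n})^{\mathfrak S_n}w$. The algebra $(A^{\otimes n})^{\mathfrak S_n}$ is
spanned by the tensors $a^{\otimes n}$, so by Newton's identities it is generated by the
sums $\sum_ia^{(i)}$. For $a=1\otimes f$ such a sum acts by a scalar, so the elements
$a\in\g[t,u]$ suffice.

In particular $\Phi(R_n)$ is a cyclic $\g[t]$--module of dimension $r^n$, and $w$
satisfies the relations of $W_{\loc}(n\omega_1)$. By \cite{CL}, the module
$W_{\loc}(n\omega_1)$ is isomorphic to $D(1,n\omega_1)$ and has dimension $r^n$. Therefore
$D(1,n\omega_1)\cong\Phi(R_n)$.

\begin{lem}
We have $T^j\Phi(R_n)=\Phi(I^j)$ for all $j$.
\end{lem}

\begin{proof}
The inclusion $\subset$ is clear. The graded module of the filtration $\Phi(I^j)$ is
$\Phi(Q)$, which is generated by $w$. Hence $\Phi(I^j)=T^j\Phi(R_n)+\Phi(I^{j+1})$, and
descending induction on $j$ completes the proof.
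\end{proof}

\subsection{}\label{s43}
We now prove the third theorem of the introduction.

\begin{thm}
Let $\ell=1$, $\lambda=k\omega_1$ and $\lambda^0=\varepsilon\omega_1$. The following are
equivalent, and hence true by \cite{H}:
\begin{enumerate}
\item \eqref{claim} holds for $\mathfrak{sl}_r$, for all $r\ge2$;
\item \eqref{claim} holds for $\mathfrak{sl}_n$;
\item $\dim H=n!$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $k_1=\dots=k_{N-1}=k$, $k_N=k+\varepsilon$ and $M_i=D(1,k_i\omega_1)$. By Frobenius
reciprocity, $M[j]\cong\Phi(Q'_j)$ as $\g$--modules, where
$$Q'=\operatorname{Ind}_{\mathfrak S_{k_1}\times\cdots\times\mathfrak S_{k_N}}^{\mathfrak S_n}
\big(R_{k_1}\otimes\cdots\otimes R_{k_N}\big).$$
The graded space $Q'$ has dimension $n!$ and top degree $\sum_i\binom{k_i}2=m$, and
$\dim Q'_j=\dim Q'_{m-j}$.

For $r=n$, the functor $\Phi$ takes distinct simple modules to distinct simple modules.
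So \eqref{fus}, Theorem~\ref{s34} and Lemma~\ref{s42} give embeddings of
$\mathfrak S_n$--modules
\begin{equation}\label{emb}
I^j\hookrightarrow Q'_j\oplus\dots\oplus Q'_m\qquad(j\ge0).
\end{equation}
They also show that (2) holds exactly when all these embeddings are isomorphisms. In that
case (1) holds, by applying $\Phi$ for arbitrary $r$ and using Theorem~\ref{s34} again.
Thus (1) and (2) are equivalent.

If the maps \eqref{emb} are isomorphisms, then the numbers $\dim Q_j=\dim Q_j'$ are
symmetric, and Lemma~\ref{s41} gives (3). Conversely, (3) and Lemma~\ref{s41} give
$$\sum_{j\ge1}\dim I^j=\sum_jj\dim Q_j=\frac{m\cdot n!}2=\sum_jj\dim Q'_j
=\sum_{j\ge1}\dim\big(Q'_j\oplus\dots\oplus Q'_m\big).$$
So every map \eqref{emb} is an isomorphism.
\end{proof}

\subsection{}\label{s44}
As a consequence, the hypothesis $\nu\neq0$ in Theorem~\ref{s32} cannot be dropped at any
level.

\begin{cor}
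Let $\lambda=\omega_1$ and $\lambda^0=b\omega_1$ with $0\le b\le\ell$. Then \eqref{claim}
holds if and only if $b\le1$.
\end{cor}

\begin{proof}
For $b\ge2$ apply Theorem~\ref{s32}. In the other cases we check condition (1) of
Theorem~\ref{s34}. For $b=0$ we have $M=M[0]$, so the condition is automatic.

Let $b=1$. By \eqref{fus}, the module
$D(\ell,(\ell+1)\omega_1)\cong V(\ell\omega_1)*V(\omega_1)$ has two simple $\g$--summands.
By \eqref{step} they lie in degrees $0$ and $1$. So $M[\ge2]=0$, and it suffices to show
that $\dim D/T^1D\le\dim M[0]$. Now $D$ is a quotient of
$W_{\loc}((N\ell+1)\omega_1)\cong D(1,(N\ell+1)\omega_1)$. The required bound is therefore
the part of $u$--degree zero of Theorem~\ref{s43}, with $k=\ell$ and $\varepsilon=1$.
\end{proof}

\begin{rem}
The inference described in Remark~\ref{s32} fails for $\lambda^0=0$ as well. Take
$r=N=k=2$ and $\varepsilon=0$, so that $n=4$. Let $Y$ be the quotient of $S$ by all $x_i^2$,
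all $y_i^2$ and the $\mathfrak S_4$--invariants without constant term. The generator of
$\Phi(Y)$ is killed by the lowest terms of the defining relations of $D(1,4\omega_1)$. The
inference would thus give a bi--graded surjection $\gr_{t^2}D(1,4\omega_1)\to\Phi(Y)$.

However, the part of $Y$ of bi--degree $(1,1)$ is the tensor square of the reflection
representation modulo its invariant. It contains the two--dimensional simple
$\mathfrak S_4$--module, which occurs in $R_4$ only in degrees $2$ and $4$, and not in degree
$3$. So $\Phi(Y)$ has a non--zero $\g$--invariant of bi--degree $(1,1)$, whereas
$\gr_{t^2}D(1,4\omega_1)$ has none.
\end{rem}

\end{document}
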